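\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\mathrm{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\rad}{\mathfrak{r}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\DPic}{\operatorname{DPic}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}
\title{Derived invariants for bordered Floer algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the strand algebras of bordered and bordered sutured Heegaard Floer theory up to derived equivalence. Apart from the Koszul duality which exchanges $d$ and $n-d$ strands, the derived category determines both the marked surface and the number of strands. The complete invariant is a Coxeter matrix over the group ring of the first homology of the surface. Its invariance comes from the description of a maximal torus in the derived Picard group.
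\end{abstract}
\maketitle

\section{Introduction}

Let $\kk$ be a field of characteristic two. An arc diagram $\cZ$ with $n$ arcs describes a compact oriented surface $F$ with marked points, called stops, on its boundary. Bordered Floer theory \cite{LOT1,Za} attaches to it finite-dimensional differential algebras $A(\cZ,d)$. By \cite{Au}, their derived categories are the partially wrapped Fukaya categories of the symmetric products $\operatorname{Sym}^dF$. We assume throughout that $F$ is connected, that each boundary component has a stop, and that $0<d<n$. Differential algebras are ungraded, and two of them are \emph{derived equivalent} if there is an invertible bimodule between them.

Two kinds of derived equivalences are known. One can change the diagram without changing the marked surface \cite{LOT2,Za,Au}, and one can replace $d$ by $n-d$; see \cite{LOT3}, and \cite{DJL} for the disc. The classification problem asks whether there are others. For $d=1$ the algebras are gentle, and the derived classification of gentle algebras is well understood \cite{AG,LP,APS,Op}. It relies on the description of indecomposable objects by curves, which is not available for higher symmetric products. The Grothendieck group is an exterior power \cite{Pe,HLW}, but its rank $\binom nd$ does not even determine the genus of a surface with one stop. To our knowledge the problem was open for $d>1$, also for such surfaces.

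We solve it by means of a matrix $\Phi_A$ attached to $A=A(\cZ,d)$. Count the strand diagrams modulo two, keeping track of their supports, and form the Coxeter matrix of this count. Up to conjugation its entries lie in the field of fractions of $\FF_2[H_1(F)]$. Section \ref{comb} computes it by walking along the boundary of $F$. It suffices to treat \emph{linear} diagrams (Section \ref{arcs}), since every marked surface has one.

\medskip
\noindent\textbf{Theorem A.} \emph{Let $\cZ,\cZ'$ be linear diagrams. If $A=A(\cZ,d)$ and $A'=A(\cZ',d')$ are derived equivalent, then there is an isomorphism $H_1(F)\cong H_1(F')$ under which $\Phi_A$ and $\Phi_{A'}$ are similar.}
\medskip

The difficulty is that an equivalence need not respect the gradings by supports. For ordinary algebras, gradings can be transferred because the neutral component of the outer automorphism group is a derived invariant \cite{HS,Ro}. The maximal torus of that group was computed for gentle algebras in \cite{AG}. These results do not cover ungraded differential algebras, where the projective modules need not be rigid. In Section \ref{aut} we work in the derived Picard group instead. There, for $\kk$ algebraically closed, the characters of $H_1(F)$ define a subgroup $T$.

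\medskip
\noindent\textbf{Proposition B.} \emph{Let $\cZ$ be linear, and exclude the case $n=2$, $g=1$, where $g$ is the genus of $F$. Then $T$ is a maximal torus in every constructible subgroup of $\DPic(A)$ which contains it.}
\medskip

In Section \ref{clas} we recover the surface from $\Phi_A$ and obtain our main result.

\medskip
\noindent\textbf{Theorem C.} \emph{Let $\cZ,\cZ'$ be arbitrary arc diagrams. The algebras $A(\cZ,d)$ and $A(\cZ',d')$ are derived equivalent if and only if $F$ and $F'$ are homeomorphic as marked surfaces and $d'\in\{d,n-d\}$.}
\medskip

In particular, the summands $\mathcal A(\cZ,i)=A(\cZ,g+i)$, $|i|<g$, of the algebra of a pointed matched circle are classified up to derived equivalence by $g$ and $|i|$.

The known equivalences are defined over $\FF_2$, and equivalences survive field extensions. So we assume from now on that $\kk$ is algebraically closed.

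\section{Preliminaries}

\subsection{Arc diagrams}\label{arcs}

An \emph{arc diagram} $\cZ$ consists of disjoint oriented intervals $Z_1,\dots,Z_M$, of $2n$ interior points, and of an involution $p\mapsto p'$ of these points without fixed points. The pairs $\{p,p'\}$ are the \emph{arcs}. We write $p+1$ for the point following $p$ on its interval, and $E$ for the set of segments $[p,p+1]$.

The oriented surface $F$ is obtained from the rectangles $Z_a\times[0,1]$ by attaching, for each arc, a band at $(p,0)$ and $(p',0)$. Each side $Z_a\times\{1\}$ carries one stop. Let $\partial_1,\dots,\partial_b$ be the boundary components, with $m_1,\dots,m_b\geq1$ stops. The marked surface is determined by $g$ and the multiset of the $m_i$, and
\[
M=m_1+\dots+m_b,\qquad n-M=2g+b-2 .
\]
The surface $F$ is homotopy equivalent to the graph $\Gamma$ whose vertices are the arcs and whose edges are the elements of $E$. Thus $H_1(F)\subset\ZZ^E$. The graph has no loops, since $p'=p+1$ would give a boundary component without stops.

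We call $\cZ$ \emph{linear} if every interval other than $Z_1$ contains exactly one point. A \emph{pointed matched circle} is a diagram with $M=1$. Every marked surface has a linear diagram. Indeed, put on $Z_1$ first $g$ blocks $p\,q\,p'q'$, then a block $p\,s_1\cdots s_{m_i}\,p'$ for each $i\geq2$, and finally $m_1-1$ points $s$. Each point called $s$ is matched with a point on an interval of its own.

\subsection{Strand algebras}

A \emph{strand diagram} is an injective map $\varphi$ from a set of points to the set of all points, with $\varphi(p)\geq p$ on the same interval. The strand at $p$ is \emph{moving} if $\varphi(p)>p$, and \emph{horizontal} otherwise. Let $\operatorname{inv}\varphi$ be the number of inversions. The product of two diagrams is their concatenation if this is defined and $\operatorname{inv}$ is additive, and it is zero otherwise. The differential is the sum of those resolutions of one crossing which lower $\operatorname{inv}$ by exactly one.

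The algebra $A=A(\cZ,d)$ has the following basis. Choose $j\leq d$ moving strands which start on distinct arcs and end on distinct arcs, and choose $d-j$ arcs on which none of them starts or ends. Put a horizontal strand at one point of each of these arcs, and sum over the $2^{d-j}$ choices. For $j=0$ we get the idempotents $e_I$, indexed by the sets $I$ of $d$ arcs.

The \emph{support} $[x]\in\mathbb N^E$ of a basis element $x$ is the sum of the segments covered by its strands, and its \emph{length} is the sum of the coordinates of $[x]$. Supports grade $A$, and the differential preserves them. If $x\in e_IAe_J$, then the chain $[x]$ in $\Gamma$ has boundary $J-I$.

Let $m(x,p)$ be the mean of the multiplicities of $[x]$ on the two sides of $p$. Put $\mu(x)=\operatorname{inv}\varphi-\sum_p m(x,p)$, where $\varphi$ is any summand of $x$ and $p$ runs through its starting points. By \cite[Section 3.3]{LOT1} this is well defined, the differential lowers it by one, and
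\begin{equation}\label{maslov}
\mu(xy)=\mu(x)+\mu(y)+\lambda([x],[y])
\end{equation}
for an antisymmetric bilinear form $\lambda$. If $x$ has $j$ moving strands, then
\begin{equation}\label{bound}
\mu(x)\leq -j/2,\quad\text{with equality for } j\leq 1 .
\end{equation}
Indeed, in each inversion one strand starts strictly inside the other, and each moving strand contributes a further $1/2$ at its own starting point.

\begin{theorem}[{\cite{Au,Za}; see also \cite[Theorem 8.5]{LLM}}]\label{invariance}
The derived equivalence class of $A(\cZ,d)$ depends only on the marked surface and on $d$.
\end{theorem}

For pointed matched circles this is in \cite{LOT2}. From now on $\cZ$ is linear.

\subsection{Koszul duality}\label{koszul}

Put $B=A(\cZ,n-d)^{\op}$, and denote also by $e_I\in B$ the idempotent of the complement of $I$. Let $x<y$ be points of $Z_1$ on distinct arcs, and let $W$ be a set of $d-1$ other arcs. We write $W+x$ for $W$ together with the arc of $x$. There are unique basis elements
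\[
a(x,y;W)\in e_{W+x}Ae_{W+y},\qquad b(x,y;W)\in e_{W+x}Be_{W+y}
\]
whose only moving strand goes from $x$ to $y$. Consider the differential algebra
\[
\cE=\bigoplus_{I,J}e_IAe_J\otimes e_IBe_J
\]
and its element $\tau=\sum a(x,y;W)\otimes b(x,y;W)$. An element $\delta\in\cE$ is \emph{Maurer--Cartan} if $\partial\delta+\delta^2=0$. It then defines a differential $A\otimes B$-module $K_\delta=\bigoplus_I Ae_I\otimes Be_I$.

Let $\Omega$ be the cobar construction of the coalgebra $B^*$. It is freely generated over the idempotents by symbols $y^*$, where $y$ runs through the basis elements of $B$ of positive length. Its differential is such that $\iota=\sum y^*\otimes y$ is Maurer--Cartan. Let $\pi\colon\Omega\to A$ be the algebra homomorphism with $(\pi\otimes1)\iota=\tau$.

\begin{theorem}[{\cite[Theorem 1]{LOT4}, \cite[Section 8]{LOT3}}]\label{LOTkoszul}
For a pointed matched circle, $\tau$ is Maurer--Cartan and $\pi$ is a quasi-isomorphism.
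\end{theorem}

The same holds for every linear diagram. To see this, prolong $Z_1$ and move the points of the other intervals to the new part. Each boundary component without a stop then passes through the new part, since otherwise it would already occur in $F$. Join it to the marked component by one more arc with both ends in the new part. Repeating this, we reach a pointed matched circle. Its map $\pi$ preserves supports. The summand with supports in the old part and idempotents made of old arcs is the map $\pi$ for $\cZ$.

We use two standard consequences; see \cite[Section 8]{LOT3} and \cite[Chapter 2]{LV}.
\begin{enumerate}
\item[(K1)] The two-sided Koszul complex $P_A=A\otimes B^*\otimes A$, with tensor products over the idempotents, resolves the bimodule $A$. It is graded by supports and has a finite filtration with subquotients $Ae_I\otimes e_JA$.
\item[(K2)] $K_\tau$ is an invertible $A$-$B^{\op}$-bimodule. Hence $A(\cZ,d)$ and $A(\cZ,n-d)$ are derived equivalent.
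\end{enumerate}
For (K2), note that the simple $B^{\op}$-modules generate the perfect category, by (K1) for $n-d$. The bimodule $K_\tau$ sends them to the modules $Ae_I$ and induces $\pi$ on their derived endomorphisms.

Let $\cD\subset\cE$ be the subalgebra spanned by the tensors $x\otimes y$ with $[x]=[y]$. By \eqref{maslov} and the antisymmetry of $\lambda$, it is graded by $\mu(x)+\mu(y)$, and $\partial$ has degree $-1$. By \eqref{bound}, its part of degree $>-1$ is spanned by the idempotents, and its part of degree $-1$ by the summands of $\tau$. This is the diagonal subalgebra of \cite{LOT4}.

\subsection{Twisted complexes}

Let $R$ be a tensor product of strand algebras of linear diagrams and their opposites. Write $R=S\oplus\rad$, with $S$ the part of length zero and $\rad$ the part of positive length. By (K1) the bimodule $R$ has a finite graded resolution $P_R$.

A \emph{twisted complex} is a differential $R$-module $X$ which is finitely generated projective over the underlying algebra. Its \emph{rank} is $\dim X/\rad X$, and it is \emph{minimal} if $\partial X\subset\rad X$. Twisted complexes of bounded rank are parametrized by a variety of Maurer--Cartan matrices.

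\begin{lemma}\label{tw}
\begin{enumerate}
\item A twisted complex is the sum of a minimal and a contractible one. In an algebraic family, the contractible summand at a point can be cancelled over a neighbourhood of that point. A homotopy equivalence between minimal twisted complexes is an isomorphism.
\item Twisted complexes are homotopically projective, and they represent exactly the perfect objects.
\item Let a torus act algebraically on $R$, fixing $S$, and let $X$ be minimal. The stabilizer $L$ of the isomorphism class of $X$ is closed. There are a torus $\hat L$ mapping onto the neutral component of $L$, and a grading of $X$ by the characters of $\hat L$ which is compatible with the induced grading of $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $e\in S$ be a primitive idempotent, and let $x\in eX$ satisfy $\partial x\notin\rad X$. This is an open condition, and under it $x$ and $\partial x$ generate a contractible direct summand. Now use induction on the rank. A homotopy equivalence of minimal complexes is bijective modulo $\rad$, hence bijective.

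(2) The module $P_R\otimes_RX$ is perfect and homotopically projective. Let $Y$ be the cone of its map to $X$. Then $Y/\rad Y=N\otimes_RX$, where $N=S\otimes_R\operatorname{cone}(P_R\to R)$ is graded and acyclic. Filtering $N$ by length gives contractible subquotients. So $Y/\rad Y$ is acyclic, and $Y$ is contractible by (1). Conversely, twisted complexes are closed under cones, and their homotopy idempotents split by Fitting's lemma.

(3) Consider the pairs $(t,u)$, where $u$ is a $t$-semilinear automorphism of $X$ commuting with $\partial$. They form a linear algebraic group with image $L$. Take for $\hat L$ a maximal torus of this group, and grade $X$ by its weight spaces.
\end{proof}

An invertible $A$-$A'$-bimodule $U$ is isomorphic to $U\otimes_{A'}P_{A'}$, so it is perfect over $A\otimes A'^{\op}$. We always represent it by a twisted complex.

\section{Combinatorial calculation of the invariant}\label{comb}

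Write $t^\alpha$ for the element of $\FF_2[\ZZ^E]$ given by $\alpha\in\ZZ^E$. For a matrix $X$, let $X^\dagger$ be its transpose with each $t^\alpha$ replaced by $t^{-\alpha}$. Define
\[
C_A(I,J)=\sum_x t^{[x]},\qquad \Phi_A=C_A^{-1}C_A^\dagger ,
\]
where $x$ runs through the basis of $e_IAe_J$. The determinant of $C_A$ has constant term $1$, so $\Phi_A$ is defined over the field of fractions. Fix $I_0$ and chains $\beta_I$ with boundary $I-I_0$. Conjugation by $\operatorname{diag}(t^{\beta_I})$ moves the entries of $C_A$ into $\FF_2[H_1(F)]$, and it conjugates $\Phi_A$ in the same way.

Let $C$ and $\Phi$ be the $n\times n$ matrices obtained for $d=1$. A basis element of $e_IAe_J$ amounts to a bijection $f\colon I\to J$ together with a basis element of $e_iA(\cZ,1)e_{f(i)}$ for each $i\in I$. Permanents and determinants agree modulo two, so
\begin{equation}\label{ext}
C_A=\textstyle\bigwedge^d C,\qquad \Phi_A=\bigwedge^d\Phi .
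\end{equation}

\begin{proposition}\label{cox}
\begin{enumerate}
\item If $F$ is not a disc, then the characteristic polynomial of $\Phi$ is
\[
(z+1)^{2g+b-2}\prod_{i=1}^b\bigl(z^{m_i}+t^{\partial_i}\bigr),
\]
for a suitable orientation of $\partial F$.
\item If $b=1$, then $\Phi_A$ has order $m_1$ when $g=0$, and order $2m_1$ when $g>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use the alternating walks along permitted and forbidden threads from \cite{AG}. For a point $q\in Z_a$, let $\epsilon_q$ be the basis vector of its arc. Let $x_q$ be the monomial of the segment from the first point of $Z_a$ to $q$. With $s$ running through the points of $Z_a$, put
\[
l_q=\sum_{s<q}\frac{x_q}{x_s}\epsilon_s,\qquad r_q=\sum_{s>q}\frac{x_q}{x_s}\epsilon_s,\qquad v_a=\sum_s\frac1{x_s}\epsilon_s .
\]
Then $C\epsilon_p=\epsilon_p+l_p+l_{p'}$ and $C^\dagger\epsilon_p=\epsilon_p+r_p+r_{p'}$. Since $l_q+\epsilon_q+r_q=x_qv_a$, we get
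\begin{equation}\label{rankM}
C+C^\dagger=\sum_a v_av_a^\dagger .
\end{equation}
With $t_q=x_{q+1}/x_q$ we also have
\begin{equation}\label{rec}
l_{q+1}=t_q(l_q+\epsilon_q),\qquad r_{q+1}+\epsilon_{q+1}=t_qr_q .
\end{equation}

Start at the first point $p_0$ of $Z_a$, and put $p_{k+1}=p_k'+1$ as long as this is defined. The walk stops when some $p_h'$ is the last point of an interval $Z_{a^+}$. It follows $\partial F$ from one stop to the next. Hence the cycles of the permutation $a\mapsto a^+$ are the boundary components, and they have lengths $m_i$. Put
\[
y_0=1,\qquad y_{k+1}=y_kt_{p_k'},\qquad w_a=\sum_{k=0}^h y_k^{-1}\epsilon_{p_k}.
\]
By \eqref{rec} the sums $Cw_a$ and $C^\dagger w_a$ telescope, and we find
\[
Cw_a=\frac{x_{p_h'}}{y_h}\,v_{a^+},\qquad C^\dagger w_a=v_a,\qquad\text{hence}\qquad \Phi w_{a^+}=\frac{y_h}{x_{p_h'}}\,w_a .
\]
The product of the last coefficients around a cycle is $t^{\partial_i}$. By \eqref{rankM},
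\begin{equation}\label{minusone}
\Phi-1=\sum_a(\Phi w_a)\,v_a^\dagger ,
\end{equation}
so the image of $\Phi-1$ lies in the span of the $w_a$.

A relation $\sum c_av_a=0$ says that $c_a/x_q$, for $q\in Z_a$, depends only on the arc of $q$. This function on the vertices of $\Gamma$ is divided by $t_q$ along the edge $[q,q+1]$. So there is no nontrivial relation unless $\Gamma$ is a tree. If $\Gamma$ is a tree, there is exactly one up to a scalar, and all its coefficients are nonzero. The same statements hold for the $w_a$. This proves (1).

Now let $b=1$ and $m=m_1$. Then $\partial_1=0$, and we can rescale the $w_a$ so that $\Phi$ permutes them cyclically. If $g=0$, then $m=n+1\geq3$, and the $w_a$ span the whole space and are pairwise non-proportional. So $\Phi^m=1$, and no smaller positive power is scalar.

If $g>0$, then the $w_a$ are independent, and $\Phi^k$ is not scalar unless $m$ divides $k$. Multiplying \eqref{minusone} by $1+\Phi+\dots+\Phi^{m-1}$ gives
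\[
\Phi^m-1=\Bigl(\sum_a w_a\Bigr)\Bigl(\sum_a c_av_a^\dagger\Bigr)\quad\text{with all } c_a\neq0 .
\]
This operator is nonzero and kills the $w_a$, so its square is zero. Thus $\Phi^{2m}=1$, and no smaller positive power is scalar. For $0<d<n$ only scalars act trivially on $\bigwedge^d$, so (2) follows from \eqref{ext}.
\end{proof}

\begin{example}\label{annuli}
Consider the annulus with $(m_1,m_2)=(1,3)$ and $d=2$, and the annulus with $(m_1,m_2)=(3,3)$ and $d=1$. Both algebras have six idempotents $e_I$. If $\theta$ generates $H_1$, the characteristic polynomials of $\Phi_A$ are
\[
(z^3+\theta^2)(z^3+\theta^{-2})\qquad\text{and}\qquad(z^3+\theta)(z^3+\theta^{-1}).
\]
They agree at $\theta=1$. To separate them we need the lattice $H_1(F)$ itself, and not only its rational span.
\end{example}

\section{Automorphism groups}\label{aut}

Let $\DPic(A)$ be the group of isomorphism classes of invertible $A$-bimodules. The torus $\tilde T=\Hom(\ZZ^E,\kk^*)$ acts on $A$ through supports. Extension of scalars along these automorphisms gives a homomorphism $t\mapsto[t]$ from $\tilde T$ to $\DPic(A)$. Let $T$ be its image. A character which is trivial on $H_1(F)$ acts by an inner automorphism.

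A subset of $\DPic(A)$ is \emph{constructible} if it consists of the classes of a constructible set of twisted complexes of bounded rank. Tensor products of twisted complexes vary algebraically, and homotopy equivalence is a constructible relation. We use two facts on algebraically closed fields \cite[Sections 3.2 and 7.4]{Ma}. A quotient of a constructible set by a constructible equivalence relation can be identified with a constructible set. A constructible group is constructibly isomorphic to an algebraic group.

In particular constructible subgroups of $\DPic(A)$ are algebraic groups. A constructible homomorphism becomes a morphism after composition with a power of Frobenius. Hence $T$ is a closed subtorus of every constructible subgroup containing it.

\begin{lemma}\label{group}
Let $U$ be an invertible $A$-$A'$-bimodule, and let $T'\subset\DPic(A)$ be the conjugate by $U$ of the corresponding subgroup for $A'$. The group $G$ generated by $T$ and $T'$ is constructible and connected.
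\end{lemma}

\begin{proof}
The set $G_r=(TT')^r$ is the image of a family $X_x$ of twisted complexes over the irreducible variety $(\tilde T\times\tilde T')^r$. The inverses $X_x^{-1}$ also form such a family. Call the rank of a minimal model its \emph{size}. By Lemma \ref{tw}(1), size is upper semicontinuous.

Given $\sigma\in G$, choose $r$ with $\sigma^{-1}\in G_r$. Both families $\sigma X_x$ and $X_x^{-1}$ contain the identity. For general $x$ their sizes are therefore at most the size of the identity. Since $\sigma=(\sigma X_x)X_x^{-1}$, all elements of $G$ have bounded size. So the dimensions of the $G_r$ have a maximum $h$.

The rest is the argument of Zilber's indecomposability theorem. Choose $r$ and an irreducible constructible set $Y\subset G_r$ of dimension $h$. Consider subsets of $G$ up to sets of dimension $<h$. The translates $tY$, $t\in T$, lie in $G_{r+1}$, which has finitely many components of dimension $h$. So a subgroup of finite index of $T$ fixes the class of $Y$. As $T$ is divisible, all of $T$ does. The same holds for $T'$, hence for $G$. Therefore $\sigma Y$ meets $Y$ for every $\sigma\in G$, and $G=YY^{-1}$ is constructible. It is connected because it is generated by divisible groups.
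\end{proof}

By (K2), an element $\sigma\in\DPic(A)$ is determined by the $A\otimes B$-module $\sigma\otimes_AK_\tau$. The next lemma adapts the uniqueness argument for the identity bimodule in \cite{LOT4} to arbitrary coefficients.

\begin{lemma}\label{chords}
Exclude the case $n=2$, $g=1$. Let
\[
\delta=\sum c(x,y;W)\,a(x,y;W)\otimes b(x,y;W)
\]
be Maurer--Cartan, and suppose that all $c(x,x+1;W)$ are nonzero. After rescaling the generators of $K_\delta$, we have $\delta=(t\otimes1)\tau$ for some $t\in\tilde T$.
\end{lemma}

\begin{proof}
Let $x<y<z$ be points of $Z_1$ on three distinct arcs. Let $W$ and $W_0$ be sets of $d-1$ and $d-2$ other arcs. We claim that
\begin{align}
c(x,z;W)&=c(x,y;W)\,c(y,z;W),\label{ta}\\
c(x,z;W_0+y)&=c(y,z;W_0+x)\,c(x,y;W_0+z).\label{tb}
\end{align}
For \eqref{ta}, consider the basis element $a(x,z;W)\otimes b'$, where $b'$ has the two moving strands $x\to y$ and $y\to z$. It occurs once in the differential of $a(x,z;W)\otimes b(x,z;W)$, by resolving the crossing with the horizontal strand at $y$. It occurs in the differential of no other summand of $\delta$. In $\delta^2$ it can arise only by concatenating strands $x\to s$ and $s\to z$ in the first factor, and the second factor then forces $s=y$. Comparing coefficients gives \eqref{ta}. Exchanging the two factors gives \eqref{tb}.

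Next we show that no coefficient vanishes. Suppose that $z\neq x+1$ and that no point between $x$ and $z$ lies on a third arc. As $\Gamma$ has no loops, $x,z',x',z$ are then consecutive points; call them $1,2,3,4$. By our exclusion there is an adjacent point on a third arc, say $5$; a point preceding $1$ is treated symmetrically. The two relations show in turn that all coefficients for $(3,5)$, $(2,5)$, $(1,5)$ and $(1,4)$ are nonzero. For all other pairs, \eqref{ta} and \eqref{tb} give the assertion by induction on the length.

Put $c(y,x;W)=c(x,y;W)^{-1}$, and choose a base point in $Z_1$ on each arc. The sets $I$ are the vertices of the hypersimplex, the convex hull of the $0$-$1$ vectors with $d$ ones. Its edges join $W+x$ to $W+y$, and its two-dimensional faces are the triangles occurring in \eqref{ta} and \eqref{tb}. So the restriction of $c$ to base points is a $1$-cocycle on a convex polytope. After rescaling the generators, it equals $1$.

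Let $x\in Z_1$ be a point which is not a base point. Consider $c(x,y;W)$ for base points $y$. The pair $(y,W)$ is a set of $d$ arcs avoiding $x$, with one distinguished element. By \eqref{ta} the value does not change when the distinguished element is replaced by an arc outside the set. By \eqref{tb} it does not change when another element of the set is distinguished. These moves connect all pairs, so the value is a constant $\gamma(x)^{-1}$. Put $\gamma=1$ on base points.

Now $c(x,y;W)=\gamma(y)/\gamma(x)$ whenever $x$ or $y$ is a base point. If neither is, then $n\geq3$ by our exclusion. The same formula then follows from \eqref{ta} or \eqref{tb}, applied with the base point of a third arc. Take $t([p,p+1])=\gamma(p+1)/\gamma(p)$.
\end{proof}

\begin{lemma}\label{unip}
Let $\delta\in\cD$ be Maurer--Cartan, and suppose that $\delta-\tau$ lies in degrees $<-1$. Then $K_\delta\cong\sigma\otimes_AK_\tau$ for an element $\sigma\in\DPic(A)$ whose order is a power of two.
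\end{lemma}

\begin{proof}
Give $y^*\in\Omega$ the support $[y]$ and the degree $-1-\mu(y)$, and extend this by \eqref{maslov}. The differential of $\Omega$ lowers the degree by one, and $\pi$ is homogeneous. Define $\tilde\cD\subset\Omega\otimes B$ in the same way as $\cD$. It is a finite-dimensional graded algebra.

Equip $\tilde\cD$ and $\cD$ with the differentials $D=\partial+[\iota,-]$ and $D=\partial+[\tau,-]$. Filtering by length, we see that $\pi\otimes1\colon\tilde\cD\to\cD$ is a quasi-isomorphism. We denote it by $\pi$.

We construct $\varepsilon\in\tilde\cD$ in degrees $<-1$ such that $D\varepsilon+\varepsilon^2=0$ and $\pi(\iota+\varepsilon)$ is gauge equivalent to $\delta$. Start with $\varepsilon=0$. Suppose that, for some $j>1$, the element $x=\pi(\iota+\varepsilon)+\delta$ lies in degrees $\leq-j$, and $z=D\varepsilon+\varepsilon^2$ lies in degrees $\leq-j-1$. Their components $x_0,z_0$ in these two degrees satisfy $Dz_0=0$ and $\pi z_0=Dx_0$. The cone of $\pi$ is acyclic, so there are $y$ of degree $-j$ and $w$ of degree $1-j$ with
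\[
Dy=z_0,\qquad \pi y+Dw=x_0 .
\]
Replace $\varepsilon$ by $\varepsilon+y$, and $\delta$ by its gauge transform under the unit $1+w$. This removes $x_0$ and $z_0$. The process ends because only finitely many degrees occur.

The Maurer--Cartan element $\iota+\varepsilon$ equals $(\varphi\otimes1)\iota$ for an endomorphism $\varphi$ of the differential algebra $\Omega$. This endomorphism preserves supports, and $\varphi-1$ lowers the degree. The part of $\Omega$ with a given support is finite-dimensional, and $\Omega$ is finitely generated. In characteristic two, $\varphi$ is therefore an automorphism whose order is a power of two. Let $\sigma$ be extension of scalars along $\varphi$, transported to $A$ by the quasi-isomorphism $\pi$. Then $\sigma\otimes_AK_\tau\cong K_{\pi(\iota+\varepsilon)}\cong K_\delta$.
\end{proof}

\begin{proof}[Proof of Proposition B]
Let $T_1\supset T$ be a torus in a constructible subgroup. There is a family $X_y$ of twisted complexes over an irreducible variety $V$ whose classes lie in $T_1$ and are dense there. After shrinking $V$, the map $V\to T_1$ is continuous. Multiplying the family by the inverse of one member, we may assume that some $X_{y_0}$ is the identity.

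Apply Lemma \ref{tw}(1) to $X_y\otimes_AK_\tau$ at $y_0$. Near $y_0$ this family is homotopy equivalent to $K_{\delta(y)}$, where $\delta(y)\in\cE$ depends algebraically on $y$ and $\delta(y_0)=\tau$. The coefficients of the idempotents in $\delta(y)$ have square zero, so $K_{\delta(y)}$ is minimal. Near $y_0$, moreover,
\begin{equation}\label{star}
\text{all }a(x,x+1;W)\otimes b(x,x+1;W)\text{ occur in }\delta(y).
\end{equation}
Thus a dense set of elements $\sigma\in T_1$ satisfies $\sigma\otimes_AK_\tau\cong K_\delta$, with $K_\delta$ minimal and $\delta$ as in \eqref{star}. It suffices to show that each such $\sigma$ lies in $T$.

Property \eqref{star} does not depend on the choice of generators of $K_\delta$. Indeed, elements of length one do not occur in differentials. Also $\cE$ contains no tensors with lengths $(1,0)$ or $(0,1)$, because $\Gamma$ has no loops. So a change of generators only multiplies the coefficients in \eqref{star} by units.

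For $t\in\tilde T$ we have $(t\otimes1)\tau=(1\otimes t)\tau$. Since $\sigma$ commutes with $[t]$, it follows that $K_{(t\otimes t^{-1})\delta}\cong K_\delta$. By Lemma \ref{tw}(3), $K_\delta$ is graded by a lattice containing $\ZZ^E$, where $x\otimes y$ has weight $[x]-[y]$. Choose homogeneous generators. By \eqref{star}, the generators of $I$ and $J$ have the same weight whenever $J$ arises from $I$ by moving one element along an edge of $\Gamma$. These moves, in either direction, connect all sets $I$. Hence all generators have the same weight, and $\delta\in\cD$.

The component of $\delta$ of degree $-1$ is Maurer--Cartan, so Lemma \ref{chords} applies to it. Thus, for some $t\in\tilde T$, the element $[t]^{-1}\sigma$ corresponds to a Maurer--Cartan element as in Lemma \ref{unip}. Its order is a power of two. But it lies in $T_1$, and a torus in characteristic two has no element of order two. Hence $\sigma=[t]$.
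\end{proof}

\section{Derived invariance}

\begin{proof}[Proof of Theorem A]
Let $U$ be an invertible $A$-$A'$-bimodule. There is only one diagram with $n=2$ and $g=1$; call it exceptional. If both diagrams are exceptional, there is nothing to prove. So we may assume that $\cZ'$ is not.

Let $G$ and $T'$ be as in Lemma \ref{group}. By Proposition B for $A'$, the torus $T'$ is maximal in $G$. Maximal tori of a connected algebraic group are conjugate. After multiplying $U$ by an element of $G$, we may therefore assume that $T\subset T'$. If $\cZ$ is not exceptional, then $T=T'$.

Take $U$ minimal, and let $L\subset\tilde T\times\tilde T'$ be the stabilizer of its isomorphism class. It maps onto $\tilde T$, and also onto $\tilde T'$ if $\cZ$ is not exceptional. The same then holds for its neutral component. By Lemma \ref{tw}(3), $U$ is graded by a lattice $\Lambda$ with homomorphisms
\[
\ZZ^E\longrightarrow\Lambda\longleftarrow\ZZ^{E'} .
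\]
The first is injective, and so is the second if $\cZ$ is not exceptional. The dual of $U$ and the evaluation maps are graded too. Hence $U$ induces an equivalence between the $\Lambda$-graded perfect categories of $A'$ and $A$ which commutes with the shifts by $\Lambda$.

\smallskip\noindent\emph{The lattices.}
The graded category of $A$ is generated by the shifts of the modules $Ae_I$, which have local endomorphism rings. Its blocks correspond to the classes of these objects under the equivalence relation generated by nonzero morphisms. The group $\Lambda$ permutes the blocks transitively. We claim that their stabilizer is $H_1(F)$.

The stabilizer is contained in $H_1(F)$, since the supports in $e_IAe_J$ have boundary $J-I$. For the converse, note that the elements of length one are nonzero in homology. Take a simple cycle of $\Gamma$, and a set $I$ which contains some but not all of its vertices. Move one element of $I$ one step along the cycle to a vacant vertex. Move the other elements on the cycle, one after the other, to the former position of their successors. Finally move the first element on to the former position of its successor. We return to $I$, having used each edge of the cycle once. So the class of the cycle stabilizes the block, which proves the claim.

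The same argument applies to $A'$. Therefore $H_1(F')$ maps onto $H_1(F)$ in $\Lambda$.

\smallskip\noindent\emph{The matrices.}
Let $X(I,J')\in\FF_2[\Lambda]$ count, with their weights, the generators of type $Ae_I$ in the graded twisted complex $Ue_{J'}$. Such a count modulo two is a homotopy invariant. Hence the matrix of $U^{-1}$ is inverse to $X$, and in particular $\binom nd=\binom{n'}{d'}$. The graded quasi-isomorphism $A'\to\Hom_A(U,U)$ gives $C_{A'}=X^\dagger C_AX$.

If $\cZ$ were exceptional, then $n'=2$. As $\cZ'$ is not exceptional, $H_1(F')$ would have rank at most one, and it could not map onto $H_1(F)=\ZZ^2$. So $\cZ$ is not exceptional, and $H_1(F)=H_1(F')$ inside $\Lambda$. Finally $\Phi_{A'}=X^{-1}\Phi_AX$. Similarity of matrices does not depend on the field, so the theorem follows.
\end{proof}

\section{Classification and discussion}\label{clas}

\begin{proof}[Proof of Theorem C]
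The condition is sufficient by Theorem \ref{invariance} and (K2). For the converse, these two results allow us to assume that both diagrams are linear, that $d\leq n/2$ and that $d'\leq n'/2$. We may also assume that $d\leq d'$. We must show that $d=d'$ and that the surfaces agree. By Theorem A we know that $2g+b=2g'+b'$ and $\binom nd=\binom{n'}{d'}$. Put
\[
\rho=\frac{d(n-d)}{n(n-1)},
\]
and define $\rho'$ likewise. For $n\geq2d$ this expression increases strictly with $d$ and decreases with $n$. Since the binomial coefficients are equal and $n-M=n'-M'$, there are two possibilities:
\begin{equation}\label{alt}
\begin{aligned}
&\text{either}\quad d=d',\quad M=M',\quad \rho=\rho',\\
&\text{or}\quad d<d',\quad M>M',\quad \rho<\rho'.
\end{aligned}
\end{equation}

By Proposition \ref{cox}, each eigenvalue of $\Phi_A$ has a power which is a monomial. So it has a \emph{weight} in $H_1(F)\otimes\QQ$, and by Theorem A the multisets of weights for $A$ and $A'$ correspond. If $b=1$, all weights are zero.

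If $b\geq2$, then $\Phi$ has the weight $0$ with multiplicity $2g+b-2$, and the weight $\partial_i/m_i$ with multiplicity $m_i$. These weights add up to zero. By \eqref{ext}, the weights of $\Phi_A$ are the sums of $d$ of them. The $\partial_i$ generate a direct summand $H_\partial$ of $H_1(F)$, with dual lattice
\[
H_\partial^*=\{\ell\in\ZZ^b:\ \ell_1+\dots+\ell_b=0\},\qquad \ell_i=\ell(\partial_i).
\]
The mean of $\ell(w)^2$ over the weights $w$ of $\Phi_A$ is
\begin{equation}\label{quad}
q(\ell)=\binom nd^{-1}\binom{n-2}{d-1}\sum_i\frac{\ell_i^2}{m_i}=\sum_i\frac{\rho}{m_i}\,\ell_i^2 .
\end{equation}
This form is positive definite, so the weights span $H_\partial\otimes\QQ$. It follows that $b=b'$ and $g=g'$, and that the lattice $H_\partial$ and the form $q$ are invariants. There are four cases.

\smallskip\noindent\emph{(1) $b=1$.} By Proposition \ref{cox}(2), $m_1=m_1'$. So $M=M'$, and $d=d'$ by \eqref{alt}.

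\smallskip\noindent\emph{(2) $b=2$ and $g=0$.} Identify $H_\partial$ with $\ZZ$. The distinct weights of $\Phi_A$ form an arithmetic progression with at least two terms and with difference $s=1/m_1+1/m_2$. So $s$ is an invariant. By \eqref{quad} so is $\rho s$, whence $\rho=\rho'$. Now \eqref{alt} gives $d=d'$ and $M=M'$, and $M$ and $s$ determine $\{m_1,m_2\}$.

\smallskip\noindent\emph{(3) $b=2$ and $g>0$.} Number the components so that $m_1\leq m_2$ and $m_1'\leq m_2'$. The weights of $\Phi$ are $1/m_1$, $0$ and $-1/m_2$, with multiplicities $m_1$, $2g$ and $m_2$. Two different values are at least $1/m_2$ apart. So the gap between the two largest distinct weights of $\Phi_A$ is at least $1/m_2$, and so is the gap between the two smallest.

Since $d\leq n/2<m_2+2g$, the smallest sum uses a term $-1/m_2$ and omits a term $0$. Hence the lower gap equals $1/m_2$. The minimum of the two gaps is an invariant, so $m_2=m_2'$. If $d<d'$, then \eqref{alt} gives $m_1>m_1'$ and $\rho<\rho'$. This contradicts the invariance of $\rho(1/m_1+1/m_2)$. So $d=d'$ and $m_1=m_1'$.

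\smallskip\noindent\emph{(4) $b\geq3$.} Put $c_i=\rho/m_i$, and let $\langle\ ,\ \rangle$ be the scalar product given by $q$. As is usual for lattices of flows, call a nonzero $\ell\in H_\partial^*$ \emph{irreducible} if it is not a sum $x+y$ of nonzero lattice vectors with $\langle x,y\rangle\geq0$. Let $f_1,\dots,f_b$ be the standard basis of $\ZZ^b$.

The irreducible vectors are exactly the $f_i-f_j$. Indeed, any other nonzero $\ell$ has coordinates $\ell_i>0>\ell_j$, and we can split off $f_i-f_j$. Conversely, if $f_i-f_j=x+y$, then $x_ky_k\leq0$ for all $k$. So $\langle x,y\rangle\geq0$ forces $x$ and $y$ to have disjoint supports inside $\{i,j\}$, and one of them is zero.

For distinct $i,j,k$ we have $\langle f_i-f_j,f_i-f_k\rangle=c_i$. Thus the positive scalar products of ordered pairs of distinct irreducible vectors are the $c_i$, each occurring $2(b-1)(b-2)$ times. So the multiset of the $c_i$ is an invariant, and so is $\sum1/c_i=M/\rho$. This excludes the second possibility in \eqref{alt}. Hence $d=d'$ and $\rho=\rho'$, and the multisets of the $m_i=\rho/c_i$ agree.
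\end{proof}

\begin{remark}
The grading by supports cannot be dropped from the invariant. For a pointed matched circle, \eqref{rankM} shows that $\Phi_A$ becomes the identity matrix when all $t^\alpha$ are set equal to $1$. For example, genus $8$ with two strands and genus $5$ with three strands both give the identity matrix of size $\binom{16}2=\binom{10}3=120$. Example \ref{annuli} gives a similar coincidence for planar surfaces.
\end{remark}

\begin{remark}
No grading was assumed to be preserved. So the necessity in Theorem C also holds for equivalences which preserve a $\ZZ/2$-grading or any finer grading. When the algebras admit $\ZZ$-gradings, the classification of these gradings is a finer question, which we have not treated. Neither have we treated sign refinements in other characteristics, or boundary components without stops.
\end{remark}

\end{document}
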